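\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem*{assumption}{Assumption A}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\cov}{Cov}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\avg}{avg}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathsf T}
\newcommand{\bx}{\mathbf x}
\newcommand{\ba}{\mathbf a}
\newcommand{\be}{\mathbf e}
\newcommand{\eps}{\varepsilon}
\newcommand{\cM}{\mathcal M}
\newcommand{\cV}{\mathcal V}
\newcommand{\cT}{\mathcal T}
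\allowdisplaybreaks

\title{Central Limit Theorem for Linear Spectral Statistics of Kendall's Rank Correlation Matrices with Dependent Components}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the spectral fluctuations of Kendall's rank correlation matrix when the dimension is at most proportional to the sample size. The known central limit theorem (CLT) for its linear spectral statistics requires independent continuous components and analytic test functions. We prove a CLT for dependent components, with explicit mean and covariance, for all smooth test functions and with a polynomial error bound. It covers every Gaussian copula whose correlation matrix has bounded spectral norm. It also covers every population that satisfies the Efron--Stein inequality up to a constant, including populations with ties. The data need not have any moments. As an application, we find the local power of the independence tests based on these statistics, and show that the trace of the squared matrix is the most powerful among them against diffuse Gaussian copula alternatives.

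\medskip
\noindent\emph{MSC:} Primary 62H10; secondary 60B20, 62H15.\\
\emph{Keywords:} Kendall's tau, linear spectral statistics, Gaussian copula, Hoeffding decomposition, local power.
\end{abstract}

\section{Introduction}

Many tests in multivariate analysis use a sum $\sum_i f(\lambda_i)$ over the eigenvalues of a covariance or correlation matrix. Such a sum is called a \emph{linear spectral statistic (LSS)}. When the dimension $p$ is comparable to the sample size $n$, its distribution is described by random matrix theory. A CLT under independence gives the critical value of a test of independence. To find the power, or to test any other structure, one needs a CLT under dependence.

For Pearson-type matrices such theorems are available. Bai and Silverstein \cite{BS} treated sample covariance matrices with a general population covariance of bounded norm. Later work dealt with centering by the sample mean \cite{ZBY}, non-analytic test functions \cite{NY}, correlation matrices \cite{MV}, and observations with nonlinearly dependent coordinates \cite{GLPP,YZ}. All of these results need moment conditions.

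Rank correlation matrices need no moments, but less is known about them. For Kendall's matrix with independent continuous components, Bandeira, Lodhia and Rigollet \cite{BLR} found the limiting spectral distribution, Bao \cite{Bao} proved the Tracy--Widom law, and Li, Wang and Li \cite{LWL} proved the CLT for analytic LSS. The CLTs for Spearman's matrix \cite{BLPZ,CW} also assume independence. Limiting spectral distributions in further settings, including ties, are given in \cite{DFH,SB}. Under dependence, Li, Wang and Wang \cite{LWW} found the limiting spectral distribution of Kendall's matrix, and pointed out that the CLT and the power of the resulting tests were unknown. We know of no later result on the CLT under dependence.

In this paper we prove that CLT. The proof in \cite{LWL} reveals the $p$ components one at a time and relies on their independence. We reveal the $n$ observations instead. The difficulty is that Kendall's matrix is a U-statistic, so one observation does not act as a perturbation of low rank. As in \cite{LWW}, we compare it with a sample covariance matrix plus a deterministic matrix. The remainder does not affect the limiting spectrum, but it changes both the mean and the variance of an LSS by terms of order one. Computing these terms is the main part of the proof. As an application, we obtain the local power of the three tests proposed in \cite{LWL}.

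We write $\|A\|$ and $\|A\|_F$ for the spectral and Frobenius norms, $|v|$ for the Euclidean norm, and $\|Y\|_q$ for the $L^q$ norm of a random variable. For a matrix, $\Im A=(A-A^*)/(2i)$. Variances and covariances of complex variables are bilinear, without conjugation. Throughout, $\theta=2/n$.

Section 2 states the CLT and Section 3 applies it to testing independence. Section 4 proves the CLT, using lemmas proved in Section 5. The appendix contains the remaining proofs.

\section{CLT for LSS of Kendall's rank correlation matrices under dependence}

Let $\bx_1,\dots,\bx_n$ be independent copies of a random vector $\bx=(x_1,\dots,x_p)^\T$, whose law may depend on $n$. We assume $n\ge4$ and $p\le c_0n$ for a constant $c_0$. Kendall's rank correlation matrix is
\[
K=\frac1{n(n-1)}\sum_{i\ne j}\sign(\bx_i-\bx_j)\sign(\bx_i-\bx_j)^\T ,
\]
where the sign is taken coordinatewise and $\sign 0=0$.

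\subsection{Preliminary results on the limiting spectrum}

For $y\in\R^p$ put $a(y)=\E\sign(y-\bx)$, and let
\[
\ba=a(\bx)=(a_1,\dots,a_p)^\T,\qquad S=\E\,\ba\ba^\T,\qquad B=\E K-2S .
\]
For $z\in\C^+$ consider the equations
\begin{equation}\label{eq:Q}
Q=(B+2bS-z)^{-1},\qquad b=\frac1{1+g},\qquad g=\theta\tr SQ .
\end{equation}
They have exactly one solution with $\Im g\ge0$ and $\Im(zg)\ge0$; see Lemma \ref{lem:det}. We extend it to the lower half-plane by conjugation. The function $p^{-1}\tr Q(z)$ is the Stieltjes transform of a probability measure $\nu_n$. This is the finite-$n$ version of the limiting spectral distribution in \cite{LWW}.

For independent continuous components, $S=B=I/3$. Then $\nu_n$ is the law $F_{p/n}$, where $F_c$ is the image under $x\mapsto\frac13+\frac23x$ of the Marchenko--Pastur law with ratio $c$.

\subsection{Hoeffding decomposition}

Following \cite{BLR,Bao,LWW}, put $e(y,y')=\sign(y-y')-a(y)+a(y')$. With $\ba_i=a(\bx_i)$ and $\be_{ij}=e(\bx_i,\bx_j)$,
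\[
\sign(\bx_i-\bx_j)=\ba_i-\ba_j+\be_{ij}.
\]
We have $\E\ba=0$, $\be_{ji}=-\be_{ij}$ and $\E\, e(\bx,y)=0$ for every $y$. Hence $B=\E\,\be_{12}\be_{12}^\T$. All coordinates of $a$ and $e$ are bounded by $3$. Define
\begin{gather*}
W=B+\theta\sum_{i=1}^n\ba_i\ba_i^\T,\qquad
\widetilde W=W-2\bar\ba\bar\ba^\T,\qquad \bar\ba=\frac1n\sum_{i=1}^n\ba_i,\\
\Delta_{ij}=(\ba_i-\ba_j)\be_{ij}^\T+\be_{ij}(\ba_i-\ba_j)^\T+\be_{ij}\be_{ij}^\T-B,\qquad
\Delta=\frac1{n(n-1)}\sum_{i\ne j}\Delta_{ij}.
\end{gather*}
Expanding the definition of $K$ gives the exact identity
\begin{equation}\label{eq:dec}
K=\widetilde W+\frac{\widetilde W-B}{n-1}+\Delta .
\end{equation}
The effect of $\Delta$ is described by two matrix functions. With $\be_y=e(\bx,y)$, let
\[
P(y)=\E\,\ba\be_y^\T,\qquad D(y)=\E\,\be_y\be_y^\T-B .
\]
Both $P(\bx)$ and $D(\bx)$ have mean zero. Let $\kappa=(\kappa_{klmr})$ be the fourth cumulant tensor of $\ba$.

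\begin{assumption}
There are constants $\eps\in(0,1/2]$, $L$ and $L_q$ such that the following hold for all $q\ge2$, all $y\in\R^p$ and all deterministic $p\times p$ matrices $A$.
\begin{itemize}
\item[(A1)] $\|S\|\le L$ and $\|\E\,\be_y\be_y^\T\|\le L$.
\item[(A2)] $\|\ba^\T A\ba-\tr AS\|_q\le L_q\|A\|_F$ and $\|\tr AP(\bx)\|_q+\|\tr AD(\bx)\|_q\le L_q\sqrt p\,\|A\|$.
\item[(A3)] $\|Y-\E Y\|_q\le L_qp^{1-\eps}\|A\|$ for $Y=\be_y^\T A\ba$ and for $Y=\be_y^\T A\be_y$.
\item[(A4)] $\|\kappa\|_F\le Lp^{1-\eps}$.
\end{itemize}
\end{assumption}

By (A1), the matrices $B$, $P(y)$ and $D(y)$ have norm at most $L$. The next proposition verifies the assumption for two classes of populations.

\begin{proposition}\label{prop}
Let $L_0$ be a constant.
\begin{itemize}
\item[(a)] Suppose that $\bx$ is obtained from $N(0,\Sigma)$ by strictly increasing transformations of the coordinates, where $\Sigma$ is a correlation matrix with $\|\Sigma\|\le L_0$. Then Assumption A holds with $\eps=1/6$.
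\item[(b)] Let $U=(U_l)$ be a random vector such that, for all bounded measurable $F$,
\begin{equation}\label{eq:ES}
\var F(U)\le L_0\sum_l\E\var\big(F(U)\mid U_j,\ j\ne l\big).
\end{equation}
Suppose that each $x_k$ is a measurable function of at most $L_0$ coordinates of $U$, and that each $U_l$ enters at most $L_0$ of the $x_k$. Then Assumption A holds with $\eps=1/2$.
\end{itemize}
\end{proposition}

In (a), $\Sigma$ may be dense or singular. For independent $U_l$, \eqref{eq:ES} is the Efron--Stein inequality. So (b) contains independent components with arbitrary marginals, discrete or not. It also contains linear and nonlinear moving averages of bounded order with arbitrary innovations. By linearizing the entropy inequality of \cite{ALZ}, \eqref{eq:ES} holds as well for densities $e^{-V}$ with $I\preceq\nabla^2V\preceq L_0I$.

\subsection{The main theorem}

For $z,z_1,z_2\notin\R$ define
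\begin{gather*}
H=H_z(\bx)=b(z)\{P(\bx)+P(\bx)^\T\}+D(\bx),\qquad h(z)=\frac1n\tr BQ(z),\\
\xi(z)=b(z)\,\ba^\T Q(z)\ba+\tr Q(z)H_z(\bx),\qquad
\gamma(z_1,z_2)=\frac4n\,b(z_1)b(z_2)\tr SQ(z_1)SQ(z_2).
\end{gather*}
The mean and covariance kernels are
\begin{align}
\cM_n(z)={}&\tfrac12\log\{1-\gamma(z,z)\}+\gamma(z,z)+\log b+1-b-2(1-b)h-h^2\notag\\
&-\frac2n\Big\{b^2\var(\ba^\T Q\ba)+2b\,\E\,\ba^\T QHQ\ba+\E\tr(QH)^2\Big\},\label{eq:M}\\
\cV_n(z_1,z_2)={}&-2\log\{1-\gamma(z_1,z_2)\}-2\gamma(z_1,z_2)+\frac4n\cov\big(\xi(z_1),\xi(z_2)\big),\label{eq:V}
\end{align}
with principal logarithms. By Lemma \ref{lem:det}, (A1) and (A2), they are analytic in each variable outside a fixed interval $[-R,R]$. Near that interval they grow at most like a power of $1/|\Im z|$, uniformly in $n$. For such a function $\Psi$ and $f\in C^\infty(\R)$, the limit
\[
\langle\Psi,f\rangle=\lim_{\eta\downarrow0}\frac1{2\pi i}\int_{-R-1}^{R+1}f'(x)\{\Psi(x+i\eta)-\Psi(x-i\eta)\}\,dx
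\]
exists. For analytic $f$ it equals $-\frac1{2\pi i}\oint f'(z)\Psi(z)\,dz$, taken counterclockwise around $[-R,R]$. Put $\mu_n(f)=\langle\cM_n,f\rangle$. Define $\sigma_n(f_1,f_2)$ by pairing $\cV_n$ with $f_1$ in $z_1$ and with $f_2$ in $z_2$. Finally, let
\[
T_n(f)=\tr f(K)-p\int f\,d\nu_n .
\]

\begin{theorem}\label{thm:main}
Suppose that $p\le c_0n$ and that Assumption A holds, as it does for the populations in Proposition \ref{prop}. Let $f\in C^\infty(\R)$ be real. Then $\mu_n(f)$ and $\sigma_n(f,f)$ are bounded in $n$. For every $\eps'<\eps$ there is a constant $C$, independent of $n$, such that
\[
\Big|\E e^{iT_n(f)}-\exp\big\{i\mu_n(f)-\tfrac12\sigma_n(f,f)\big\}\Big|\le Cn^{-\eps'} .
\]
Consequently, for real $f_1,\dots,f_k\in C^\infty(\R)$, the vector $(T_n(f_1),\dots,T_n(f_k))$ is tight. Along any sequence on which all $\mu_n(f_i)$ and $\sigma_n(f_i,f_j)$ converge, it converges weakly to the Gaussian vector with these limits as means and covariances.
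\end{theorem}

\begin{remark}
For general populations, a bound on $\|\E K\|$ cannot replace Assumption A. Let $\bx=\rho\,\mathbf r$, where $\rho$ is uniform on $(0,1)$ and $\mathbf r$ is independent of $\rho$ and uniform on $\{\pm1\}^p$. The marginals are continuous, $\E K=I$ and $S=B=I/3$. Ordering the sample by $\rho$ gives $K=\sum_iw_i\mathbf r_i\mathbf r_i^\T$ with $w_i=2(i-1)/\{n(n-1)\}$. So $\tr K^2$ has mean $p+p(p-1)\sum_i w_i^2$ and bounded variance. If $p/n\to c>0$, then $p^{-1}\tr K^2\to1+4c/3$ in probability, whereas $\int x^2d\nu_n\to1+4c/9$.

We do not claim that Assumption A is necessary. Strong common factors, the regime $p/n\to\infty$ and the minimal smoothness of $f$ are not treated here.
\end{remark}

The formulas simplify under independence. For $c>0$ let $w=w(z)$ be the root with $|w|<1$ of
\[
z=\tfrac13+\tfrac23(1+\sqrt c\,w)(1+\sqrt c/w),
\]
and put $b_0=1+\sqrt c\,w$. Define
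\[
\cM(z)=\tfrac12\log(1-w^2)+w^2+\log b_0+1-b_0-\frac{(1-b_0)^2}{b_0}-\frac{(1-b_0)^2}{4b_0^2}.
\]
Expand $f\big(\tfrac13+\tfrac23|1+\sqrt c\,e^{it}|^2\big)=\sum_{k\ge0}\hat f_k\cos kt$, and set
\[
\mu(f)=\langle\cM,f\rangle,\qquad \sigma^2(f)=\frac12\sum_{k\ge2}k\hat f_k^2 .
\]

\begin{corollary}\label{cor}
Suppose that the components of $\bx$ are independent and continuous, and that $p/n\to c\in(0,\infty)$. If $f$ is smooth on an open interval containing the support of $F_c$, then
\[
\tr f(K)-p\int f\,dF_{p/n}\xrightarrow{d}N\big(\mu(f),\sigma^2(f)\big).
\]
\end{corollary}

For analytic $f$ this is the main theorem of \cite{LWL}. Proposition \ref{prop} and Corollary \ref{cor} are proved in the appendix.

\section{Application to test of independence}

Consider the hypothesis that the continuous variables $x_1,\dots,x_p$ are independent. Let $\Phi$ be the standard normal distribution function and $z_\alpha=\Phi^{-1}(1-\alpha)$. By Corollary \ref{cor}, each $f$ with $\sigma(f)>0$ gives a test of asymptotic level $\alpha$, which rejects when
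\begin{equation}\label{eq:test}
\tr f(K)-p\int f\,dF_{p/n}>\mu(f)+z_\alpha\sigma(f).
\end{equation}
The tests in \cite{LWL} correspond to $x^2$, $x^4$ and $-\log x$. The first was also studied by Leung and Drton \cite{LD}.

\begin{theorem}\label{thm:power}
Let $\bx$ be as in Proposition \ref{prop}(a), with $\|\Sigma-I\|\to0$ and $\|\Sigma-I\|_F^2\to\lambda<\infty$. Let $p/n\to c\in(0,\infty)$, and let $f$ be as in Corollary \ref{cor}. Then
\[
\tr f(K)-p\int f\,dF_{p/n}\xrightarrow{d}N\Big(\mu(f)+\frac{9\lambda}{2\pi^2c}\hat f_2,\ \sigma^2(f)\Big).
\]
Hence the power of \eqref{eq:test} tends to
\[
\Phi\Big(-z_\alpha+\frac{9\lambda}{2\pi^2c}\,\frac{\hat f_2}{\sigma(f)}\Big)\le\Phi\Big(-z_\alpha+\frac{9\lambda}{2\pi^2c}\Big).
\]
For $\lambda>0$, equality holds exactly when $\hat f_2>0$ and $\hat f_k=0$ for all $k\ge3$.
\end{theorem}

Against these alternatives, $\tr K^2$ is therefore optimal among the tests \eqref{eq:test}, and strictly better than $\tr K^4$ and $\log\det K$. The proof is in the appendix.

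\section{Proof of Theorem \ref{thm:main}}

Put $\eta=|\Im z|$ and $\ell=2+|z|+1/\eta$. When there are two spectral parameters, $\ell$ is the product of the two weights. We write $Y=O_q(\psi)$ if for every $\delta>0$ there is $C$ such that
\[
\|Y\|_q\le n^\delta\ell^C\psi
\]
uniformly in $n$, $z$ and all indices. We write $O_*(\psi)$ if this holds for every finite $q$, and $O(\psi)$ for a deterministic bound of this form. We use two rules repeatedly.
\begin{itemize}
\item Estimates for analytic functions of $z$ may be differentiated, by Cauchy's formula.
\item $O_*(\psi)\,O_q(\phi)=O_q(\psi\phi)$ if $\phi$ is a power of $n$ and the second factor is bounded by a power of $n\ell$. This follows from H\"older's inequality and interpolation between $L^q$ and $L^\infty$.
\end{itemize}
The symbol $\E_k$ denotes conditioning on $\bx_1,\dots,\bx_k$, and $\E^j$ denotes integration over $\bx_j$ alone.

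\subsection{Reduction to a lemma on the Stieltjes transform}

\begin{lemma}\label{lem:main}
There are martingale differences $\zeta_1(z),\dots,\zeta_n(z)$, analytic on $\C\setminus\R$ and with $\zeta_k(\bar z)=\overline{\zeta_k(z)}$, such that
\begin{equation}\label{eq:exp}
\tr(K-z)^{-1}-\tr Q=-\partial_z\Big\{\cM_n+\sum_{k=1}^n\zeta_k\Big\}+O_1(n^{-\eps}).
\end{equation}
Moreover, for some deterministic analytic functions $v_k(z_1,z_2)$,
\begin{equation}\label{eq:mart}
\zeta_k=O_*(n^{-1/2}),\qquad
\E_{k-1}\zeta_k(z_1)\zeta_k(z_2)=v_k+O_*(n^{-1-\eps}),\qquad
\sum_kv_k=\cV_n+O(n^{-1}).
\end{equation}
\end{lemma}

We first deduce the theorem, using the Helffer--Sj\"ostrand formula as in \cite{NY}. Let $f$ have compact support. Fix an even smooth cutoff $\chi$ equal to $1$ near $0$, and put
\[
\tilde f(x+iy)=\chi(y)\sum_{j=0}^rf^{(j)}(x)\frac{(iy)^j}{j!}.
\]
Then $|\bar\partial\tilde f|\le C\eta^r$, and Green's formula gives
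\begin{equation}\label{eq:HS}
f(x)=\frac1\pi\int_\C\frac{\bar\partial\tilde f(z)}{x-z}\,d^2z,\qquad
\langle\Psi,f\rangle=-\frac1\pi\int_\C\bar\partial\tilde f(z)\Psi'(z)\,d^2z
\end{equation}
when $r$ is large enough. In particular $\mu_n(f)$ and $\sigma_n(f,f)$ are bounded.

Given $\eps'<\eps$, choose $\delta$ small and then $r$ so large that $\eta^r$ absorbs the powers of $\ell$ in Lemma \ref{lem:main}. Let $X_k$ be the second integral in \eqref{eq:HS} with $\Psi=\zeta_k$, and let $s_k=\E X_k^2$. The $X_k$ are real martingale differences, and
\begin{gather*}
\E\Big|T_n(f)-\mu_n(f)-\sum_kX_k\Big|+\Big|\sum_ks_k-\sigma_n(f,f)\Big|\le Cn^{-\eps'},\\
\E|\E_{k-1}X_k^2-s_k|+\E|X_k|^3+s_k^2\le Cn^{-1-\eps'} .
\end{gather*}
Put $\phi_k=\E\exp(i\sum_{j\le k}X_j)$. Taylor's formula gives $|\phi_k-e^{-s_k/2}\phi_{k-1}|\le Cn^{-1-\eps'}$. Iterating this bound proves the estimate in the theorem for compactly supported $f$.

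To remove the support condition we use an argument of \cite{HT}. Take smooth $f_n\ge0$ with uniformly bounded derivatives, equal to $1$ on $[R+2,R+2+n^{\delta'}]$ and supported within distance $1$ of that interval. Then $\int f_n\,d\nu_n=\mu_n(f_n)=0$. For $\delta'$ small enough, \eqref{eq:exp} and \eqref{eq:HS} give $\E\tr f_n(K)\le Cn^{-\eps'}$. Also $\|K\|=O_*(1)$ by \eqref{eq:dec} and Lemma \ref{lem:norm}. Hence $\mathbb P(\|K\|>R+2)\le Cn^{-\eps'}$, and any smooth $f$ may be cut off outside $[-R-2,R+2]$. The last assertions of the theorem follow from linearity in $f$ and the Cram\'er--Wold device.

\subsection{Proof of Lemma \ref{lem:main}}

By conjugation, it suffices to prove statements in one spectral parameter for $z\in\C^+$. Let $G=(W-z)^{-1}$. Subscripts, as in $G_i$ and $G_{ij}$, mean that the corresponding terms $\theta\ba_i\ba_i^\T$ have been deleted. With $\beta_i=(1+\theta\ba_i^\T G_i\ba_i)^{-1}$,
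\begin{equation}\label{eq:SM}
G=G_i-\theta\beta_iG_i\ba_i\ba_i^\T G_i,\qquad G\ba_i=\beta_iG_i\ba_i,\qquad\beta_i=1-\theta\ba_i^\T G\ba_i .
\end{equation}
All resolvents are complex symmetric. We have $\beta_i=O(1)$, and Lemma \ref{lem:res} with (A2) gives $\beta_i=b+O_*(n^{-1/2})$. The same holds after a bounded number of deletions.

Applying (A2) to matrices of rank one gives $\|v^\T\ba\|_q\le C_q|v|$. If $i\neq j$, $A$ is independent of $(\bx_i,\bx_j)$ and $\|A\|=O(1)$, then
\begin{equation}\label{eq:forms}
\ba_i^\T A\ba_j=O_*(\sqrt n),\qquad \be_{ij}^\T A\ba_i=O_2(\sqrt n),\qquad \be_{ij}^\T A\ba_i=O_*(n^{1-\eps}).
\end{equation}
For the second bound, integrate over $\bx_j$ and use (A1). For the third, note that $\E^i\be_{ij}^\T A\ba_i=\tr AP(\bx_j)$ and use (A2) and (A3). By duality, (A2) also gives
\begin{equation}\label{eq:dual}
\|\cov(\ba\ba^\T,Y)\|_F\le C\|Y\|_2\quad\text{for every scalar random variable }Y .
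\end{equation}

The proof has four steps. Step 1 expands $\tr G$. Step 2 passes from $W$ to $K$, leaving the terms $\tr G\Delta$ and $\tr(G\Delta)^2$. Steps 3 and 4 evaluate them.

\subsubsection{Step 1: The leading matrix and the martingale}

We join $Q^{-1}$ to $W-z$ by replacing $bS$ with $\ba_k\ba_k^\T$, one observation at a time:
\begin{equation}\label{eq:path}
Z_k=B+\theta\sum_{i\le k}\ba_i\ba_i^\T+\theta(n-k)bS-z,\qquad0\le k\le n .
\end{equation}
Every $Z_k^{-1}$ has the same deterministic equivalent $Q$. A similar interpolation was used for ridge regression by Cheng and Montanari \cite{CM}. Put
\begin{gather*}
F_k=(Z_k-\theta\ba_k\ba_k^\T)^{-1},\qquad N_k=\theta bSF_k,\\
Y_k=\theta b(\ba_k^\T F_k\ba_k-\tr SF_k),\qquad u_k=\theta b(\ba_k^\T F_k\ba_k-\tr SQ).
\end{gather*}
The matrix $F_k$ depends only on $\bx_1,\dots,\bx_{k-1}$. So the $Y_k$ are martingale differences, and $Y_k=O_*(n^{-1/2})$ by (A2). Lemma \ref{lem:res}(i) gives $u_k=Y_k+O_*(n^{-1})$. Since $\theta b\tr SQ=1-b$,
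\[
\frac{\det Z_k}{\det Z_{k-1}}=\frac{1+u_k}{b\det(I+N_k)},\qquad u_k-\tr N_k=Y_k-(1-b).
\]
We have $\|N_k\|=O(n^{-1})$. The inverses $(1+u_k)^{-1}=(1+g)(1-\theta\ba_k^\T Z_k^{-1}\ba_k)$ and $(I+N_k)^{-1}=I-\theta bSZ_{k-1}^{-1}$ are $O(1)$. Take logarithmic derivatives, expand to second order and sum over $k$. This gives
\begin{multline*}
-\tr G=\partial_z\big\{\log\det Q^{-1}-n\log b+nb\big\}\\
+\partial_z\sum_k\big\{Y_k-\tfrac12Y_k^2+\tfrac12\tr N_k^2\big\}+O_*(n^{-1/2}).
\end{multline*}
By \eqref{eq:Q},
\begin{equation}\label{eq:stat}
\partial_z\big\{\log\det Q^{-1}-n\log b+nb\big\}=-\tr Q+b'\,(2\tr SQ-n/b+n)=-\tr Q .
\end{equation}

For symmetric $A$ and $A'$ we have $\cov(\ba^\T A\ba,\ba^\T A'\ba)=2\tr SASA'+\sum\kappa_{klmr}A_{kl}A'_{mr}$. Write $\gamma=\gamma(z_1,z_2)$ and $\gamma_k=\gamma/(1-k\gamma/n)$. Parts (ii) and (iii) of Lemma \ref{lem:res}, together with (A4), yield
\begin{multline}\label{eq:YY}
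\E_{k-1}Y_k(z_1)Y_k(z_2)=\theta^2b(z_1)b(z_2)\cov\big(\ba^\T Q(z_1)\ba,\ba^\T Q(z_2)\ba\big)\\
+\frac2n(\gamma_k-\gamma)+O_*(n^{-1-\eps}).
\end{multline}
For $z_1=z_2=z$, part (iii) also gives $\tr N_k^2=\gamma_k/n+O_*(n^{-3/2})$. Moreover $n^{-1}\sum_k\gamma_k=-\log(1-\gamma)+O(n^{-1})$, and $\sum_k(Y_k^2-\E_{k-1}Y_k^2)=O_2(n^{-1/2})$ by orthogonality. Therefore, with $\gamma=\gamma(z,z)$,
\begin{equation}\label{eq:S1}
\tr G-\tr Q=-\partial_z\Big\{\sum_kY_k+\tfrac12\log(1-\gamma)+\gamma-\theta b^2\var(\ba^\T Q\ba)\Big\}+O_1(n^{-\eps}).
\end{equation}

Now put $H_k=H_z(\bx_k)$ and define
\[
\zeta_k=Y_k+\theta\tr QH_k .
\]
These are martingale differences of size $O_*(n^{-1/2})$, by (A2). The conditional covariance of $Y_k(z_1)$ and $\theta\tr Q(z_2)H_{z_2}(\bx_k)$ has the form $\theta^2\tr AF_k(z_1)$. Here $A$ is deterministic, and $\|A\|_F=O(\sqrt n)$ by \eqref{eq:dual}. Replacing $F_k(z_1)$ by $Q(z_1)$ costs $O_*(n^{-2})$. Together with \eqref{eq:YY}, this proves \eqref{eq:mart} with
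\[
v_k=\theta^2\cov\big(\xi(z_1),\xi(z_2)\big)+\frac2n(\gamma_k-\gamma).
\]

\subsubsection{Step 2: Passing from $W$ to $K$}

Let $\widetilde G=(\widetilde W-z)^{-1}$. By Lemma \ref{lem:norm}, $\|\Delta\|=O_*(n^{-1/2})$ and $2|\bar\ba|^2\le\|W\|=O_*(1)$. Expand the resolvent of \eqref{eq:dec} around $\widetilde G$ to second order. The trace of the remainder is $O_*(pn^{-3/2})$. Since $\widetilde G-G$ has rank at most one and norm $O(1)$, we obtain
\begin{equation}\label{eq:Taylor}
\tr(K-z)^{-1}=\tr\widetilde G-\partial_z\Big\{\frac{\tr G(\widetilde W-B)}{n-1}+\tr G\Delta-\frac12\tr(G\Delta)^2\Big\}+O_*(n^{-1/2}).
\end{equation}
By \eqref{eq:SM}, $\tr G(\widetilde W-B)=\sum_i(1-\beta_i)+O_*(1)$. So the first term in braces is $1-b+O_*(n^{-1/2})$.

Next, $\tr\widetilde G-\tr G=-\varphi'/\varphi$, where $\varphi=1-2\bar\ba^\T G\bar\ba$ and $1/\varphi=1+2\bar\ba^\T\widetilde G\bar\ba=O_*(1)$. Put $V_i=\ba_i^\T G_i(\bar\ba-\ba_i/n)$. Then
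\[
2\bar\ba^\T G\bar\ba=\frac1n\sum_i(1-\beta_i)+\theta\sum_i\beta_iV_i .
\]
We have $\E^iV_i=0$ and $V_i=O_*(1)$. For $k\ne i$, deleting $\ba_k$ from $\bar\ba$ and then from $G_i$ changes $V_i$ by $O_*(n^{-1/2})$, by \eqref{eq:SM} and the bound on linear forms. Lemma \ref{lem:avg} gives $\theta\sum_iV_i=O_2(n^{-1/2})$. Hence $\varphi=b+O_2(n^{-1/2})$, and \eqref{eq:Taylor} becomes
\begin{equation}\label{eq:S2}
\tr(K-z)^{-1}-\tr G=-\partial_z\Big\{\log b+1-b+\tr G\Delta-\frac12\tr(G\Delta)^2\Big\}+O_1(n^{-1/2}).
\end{equation}

\subsubsection{Step 3: The term linear in $\Delta$}

We prove that
\begin{equation}\label{eq:S3}
\tr G\Delta=\theta\sum_k\tr QH_k-2\theta b\,\E\,\ba^\T QHQ\ba+O_2(n^{-\eps}).
\end{equation}

\emph{Fluctuation.} Let $\avg_j$ denote the average over $2\le j\le n$. Write $\Delta=\Delta^{(1)}+\theta\Lambda$, where $\Lambda=\avg_j\Delta_{1j}$ and $\Delta^{(1)}$ does not depend on $\bx_1$. With $\bar\be=\avg_j\be_{1j}$, Lemma \ref{lem:norm} and the Cauchy--Schwarz inequality give
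\begin{equation}\label{eq:Lambda}
\Lambda=\ba_1\bar\be^\T+\bar\be\ba_1^\T+\Lambda_0,\qquad|\bar\be|+\|\Lambda_0\|=O_*(1).
\end{equation}
Thus $\|\Lambda\|_F=O_*(\sqrt n)$, and the matrix $M=G_1\Delta^{(1)}G_1$ has norm $O_*(n^{-1/2})$. We claim that
\begin{align}
\avg_j\be_{1j}^\T G_1\ba_1&=O_2(1),\label{eq:a}\\
\avg_j\be_{j1}^\T G_1\ba_j&=b\tr QP(\bx_1)+O_2(1),\label{eq:b}\\
\avg_j\be_{1j}^\T G_1\be_{1j}&=\tr Q\{B+D(\bx_1)\}+O_2(n^{1/2-\eps}).\label{eq:c}
\end{align}
Indeed, delete $\ba_j$ from $G_1$. By \eqref{eq:SM} and \eqref{eq:forms}, the three summands are
\[
\be_{1j}^\T G_{1j}\ba_1+O_2(1),\qquad
b\,\be_{j1}^\T G_{1j}\ba_j+O_2(1),\qquad
\be_{1j}^\T G_{1j}\be_{1j}+O_2(n^{1/2-\eps}).
\]
In the last case we bounded $(\be_{1j}^\T G_{1j}\ba_j)^2$ by using each of the last two estimates in \eqref{eq:forms} once.

Each of the three forms is $u^\T G_{1j}v$, where $u$ and $v$ depend only on $(\bx_1,\bx_j)$ and have length $O(\sqrt n)$. The matrix $\E^jvu^\T$ equals $0$, $P(\bx_1)$ and $B+D(\bx_1)$, respectively. Put $V_j=(1-\E^j)u^\T G_{1j}v$. This is $O_2(\sqrt n)$ in the first two cases, and $O_2(n^{1-\eps})$ in the third by (A3). For $k\notin\{1,j\}$, deleting $\ba_k$ changes $V_j$ by
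\[
O(\theta)\,\ba_k^\T G_{1jk}(vu^\T-\E^jvu^\T)G_{1jk}\ba_k=O_*(1).
\]
Lemma \ref{lem:avg} now bounds $\avg_jV_j$ by the claimed errors. In $\tr G_{1j}\E^jvu^\T$ we may replace $G_{1j}$ by $Q$ at a cost $O_*(1)$, by Lemma \ref{lem:res}(i) conditionally on $\bx_1$. This proves \eqref{eq:a}--\eqref{eq:c}.

Since $\tr B(G_1-Q)=O_*(1)$, these estimates and \eqref{eq:Lambda} give
\[
\tr G_1\Lambda=\tr QH_1+O_2(n^{1/2-\eps}),\qquad\ba_1^\T G_1\Lambda G_1\ba_1=O_2(n).
\]
By \eqref{eq:SM} and (A2), it follows that
\begin{align*}
\tr G\Delta&=\tr G_1\Delta^{(1)}+\theta\tr G_1\Lambda-\theta\beta_1\ba_1^\T M\ba_1-\theta^2\beta_1\ba_1^\T G_1\Lambda G_1\ba_1\\
&=\tr G_1\Delta^{(1)}+\theta\tr QH_1-\theta b\tr SM+O_2(n^{-1/2-\eps}).
\end{align*}
So the symmetric statistic $\tr G\Delta-\theta\sum_k\tr QH_k$ is within $O_2(n^{-1/2-\eps})$ of a variable that does not depend on $\bx_1$. By the Efron--Stein inequality, it is within $O_2(n^{-\eps})$ of its mean. That mean is $\E\tr G\Delta_{12}$.

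\emph{Mean.} We work in slightly greater generality, which Step 4 will need. Let $Z$ be any deterministic complex symmetric matrix with $\Im Z\preceq-\eta/2$. Put $\be=\be_{12}$ and
\begin{gather*}
F=Z^{-1},\qquad\widehat G=(Z+\theta\ba_1\ba_1^\T+\theta\ba_2\ba_2^\T)^{-1},\\
\alpha_i=(1+\theta\ba_i^\T F\ba_i)^{-1},\qquad\tau=\theta\ba_1^\T F\ba_2=O_*(n^{-1/2}).
\end{gather*}
The last identity in \eqref{eq:SM} shows that $\alpha_i=O(1)$. The $2\times2$ matrix
\[
\omega=\{I_2+\theta(\ba_i^\T F\ba_j)_{i,j\le2}\}^{-1}=I_2-\theta(\ba_i^\T\widehat G\ba_j)_{i,j\le2}
\]
is also $O(1)$. Its entries satisfy $\omega_{12}=-\tau\alpha_2\omega_{11}$ and $\omega_{ii}=\alpha_i(1-\tau\omega_{12})$. Hence
\[
\omega_{ii}=\alpha_i+O_*(n^{-1}),\qquad\omega_{12}=-\tau\alpha_1\alpha_2+O_*(n^{-3/2}).
\]
Woodbury's identity reads
\begin{equation}\label{eq:Wood}
\widehat G=F-\theta\sum_{i,j\le2}\omega_{ij}F\ba_i\ba_j^\T F,\qquad\widehat G\ba_1=\omega_{11}F\ba_1+\omega_{12}F\ba_2 .
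\end{equation}
By symmetry, $\E\tr\widehat G\Delta_{12}=4\E\,\be^\T\widehat G\ba_1+\E\tr\widehat G(\be\be^\T-B)$. Insert \eqref{eq:Wood}. The leading terms vanish, because $\E^2\alpha_1\be^\T F\ba_1=0$ and $\E\tr F(\be\be^\T-B)=0$. Also $\ba_j^\T F(\be\be^\T-B)F\ba_i=O_1(n)$ by \eqref{eq:forms}. We obtain
\begin{equation}\label{eq:two}
\E\tr\widehat G\Delta_{12}=-4\E\,\alpha_1\alpha_2\tau\,\be^\T F\ba_2-2\theta\,\E\,\alpha_1\ba_1^\T FD(\bx_1)F\ba_1+O(n^{-1/2}).
\end{equation}
In particular,
\begin{equation}\label{eq:bounded}
\E\tr\widehat G\Delta_{12}=O(1)\quad\text{uniformly in }Z .
\end{equation}

Apply \eqref{eq:two} with $F=G_{12}$, conditionally on $\bx_3,\dots,\bx_n$, and take expectations. We may replace $\alpha_i$ by $b$ at a cost $O(n^{-1/2})$. Since $\E^1\tau\,\be^\T F\ba_2=\theta\ba_2^\T FP(\bx_2)F\ba_2$, the result is
\[
\E\tr G\Delta_{12}=-2\theta b\,\E\cT(G_{12},G_{12})+O(n^{-1/2}),\qquad\cT(A,A')=\E\,\ba^\T AHA'\ba .
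\]
The coefficients of $\cT$ are the covariances between entries of $\ba\ba^\T$ and entries of $H$. So \eqref{eq:dual} gives $\|\cT\|_F^2\le C\E\|H\|_F^2=O(n)$. Lemma \ref{lem:res}(ii) lets us replace $G_{12}$ by $Q$, and \eqref{eq:S3} follows.

\subsubsection{Step 4: The term quadratic in $\Delta$}

We prove that
\begin{equation}\label{eq:S4}
\tr(G\Delta)^2=2\theta\,\E\tr(QH)^2+4(1-b)h+2h^2+O_2(n^{-\eps}).
\end{equation}

\emph{Fluctuation.} The matrix $G-G_1$ has rank at most one. Using $\|\Delta\|^2=O_*(n^{-1})$ and $\|\Lambda\|_F^2=O_*(n)$, we get
\[
\tr(G\Delta)^2=\tr(G_1\Delta^{(1)})^2+2\theta\tr M\Lambda+O_*(n^{-1}).
\]
Condition on $\bx_2,\dots,\bx_n$, which fixes $M$. By (A1) and (A3) with $y=\bx_j$, we have $(1-\E^1)\tr M\Delta_{1j}=O_2(n^{1/2-\eps})$ for each $j$. The Efron--Stein inequality then shows that $\tr(G\Delta)^2$ is within $O_2(n^{-\eps})$ of its mean.

\emph{Mean.} Put $\Lambda_i=(n-1)^{-1}\sum_{j\ge3}\Delta_{ij}$ for $i=1,2$, and write
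\[
\Delta=\Delta^{(12)}+\theta(\Lambda_1+\Lambda_2)+\frac{\theta}{n-1}\Delta_{12}.
\]
Here $\Delta^{(12)}$ does not depend on $(\bx_1,\bx_2)$. Since $\|\Delta_{12}\|_F=O(n)$, we have $\|\Lambda_i\|_F=O_*(\sqrt n)$ and $\|\Delta^{(12)}\|=O_*(n^{-1/2})$. By symmetry,
\begin{equation}\label{eq:three}
\E\tr(G\Delta)^2=\E\tr\Delta^{(12)}G\Delta_{12}G+2\theta\,\E\tr\Lambda_1G\Delta_{12}G+\frac{\theta}{n-1}\E\tr(G\Delta_{12})^2 .
\end{equation}

\emph{The first term.} Condition on $\bx_3,\dots,\bx_n$ and consider
\[
t\longmapsto\E^1\E^2\tr(W+t\Delta^{(12)}-z)^{-1}\Delta_{12}.
\]
This function is analytic on the complex disc $|t|\,\|\Delta^{(12)}\|\le\eta/2$, and it is $O(1)$ there by \eqref{eq:bounded}. Cauchy's estimate bounds its derivative at $0$ by $O(1)\|\Delta^{(12)}\|$. So the first term of \eqref{eq:three} is $O(n^{-1/2})$.

\emph{The second term.} Let $A$ be symmetric and independent of $\bx_2$, with $\|A\|_F=O_*(\sqrt n)$. We claim that
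\begin{equation}\label{eq:peel}
\E\tr AG\Delta_{12}G=\E\tr AG_2H_1G_2+O(\sqrt n).
\end{equation}
Put $v=G_2\ba_2$. Then $v^\T\ba_1=O_*(\sqrt n)$. Deleting $\ba_1$ from $G_2$ and using \eqref{eq:forms} gives $v^\T\be=O_2(\sqrt n)$. So \eqref{eq:SM} yields
\[
G\ba_1=G_2\ba_1+r_1v,\qquad G\ba_2=bG_2\ba_2+r_2v,\qquad G\be=G_2\be+r_3v,
\]
with scalars $r_i=O_2(n^{-1/2})$. All these vectors have length $O(\sqrt n)$, and $|Av|=O_*(\sqrt n)$ by (A2). Dropping the terms $r_iv$ one at a time therefore changes $\tr AG\Delta_{12}G$ by $O_1(\sqrt n)$. Also $GBG-G_2BG_2$ has rank at most two and norm $O(1)$. Thus, up to $O_1(\sqrt n)$, the trace equals
\[
\tr AG_2\big\{(\ba_1-b\ba_2)\be^\T+\be(\ba_1-b\ba_2)^\T+\be\be^\T-B\big\}G_2 .
\]
Applying $\E^2$ to the matrix in braces gives $H_1$. This proves \eqref{eq:peel}.

Use \eqref{eq:peel} with $A=\Lambda_1$. Then use it again with $A=H_1$, with $G_2$ in place of $G$ and the index $3$ in place of $2$. We get
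\[
\E\tr\Lambda_1G\Delta_{12}G=\frac{n-2}{n-1}\E\tr H_1G_2\Delta_{13}G_2+O(\sqrt n)=\E\tr(H_1G_{23})^2+O(\sqrt n).
\]
Replacing $G_{23}$ by $G_{123}$ costs $O(1)$. The bilinear form $(A,A')\mapsto\E\tr HAHA'$ has squared Frobenius norm at most $\E|\tr H_1H_2^*|^2$, which is $O(n)$ by (A2). By Lemma \ref{lem:res}(ii), the second term of \eqref{eq:three} is $2\theta\,\E\tr(QH)^2+O(n^{-1/2})$.

\emph{The third term.} With $u=\ba_1-\ba_2$,
\[
\tr(G\Delta_{12})^2=2(u^\T Gu)(\be^\T G\be)+(\be^\T G\be)^2+2(u^\T G\be)^2+4(u^\T G\be)(\be^\T G\be)+O(n).
\]
Each form is $O(n)$. The formulas for $\omega$ in Step 3 give $u^\T Gu=n(1-b)+O_*(\sqrt n)$. By \eqref{eq:Wood} and \eqref{eq:forms}, $u^\T G\be=O_2(\sqrt n)$ and
\[
\be^\T G\be=\be^\T G_{12}\be+O_1(1)=nh+O_1(n^{1-\eps}).
\]
The last equality uses (A3), (A2) and Lemma \ref{lem:res}(i). So the third term of \eqref{eq:three} is $4(1-b)h+2h^2+O(n^{-\eps})$. This proves \eqref{eq:S4}.

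Substituting \eqref{eq:S1}, \eqref{eq:S3} and \eqref{eq:S4} into \eqref{eq:S2} gives \eqref{eq:exp}. The proof of Lemma \ref{lem:main} is complete. \qed

\section{Some useful lemmas}

Existence and uniqueness for equations of the form \eqref{eq:Q} are known \cite{CDS,LWW}. We include a proof because we need quantitative stability.

\begin{lemma}\label{lem:det}
Assume (A1). For $z\in\C^+$ let $\mathcal G=\{g:\Im g\ge0,\ \Im(zg)\ge0\}$.
\begin{itemize}
\item[(i)] Equation \eqref{eq:Q} has a unique solution $g\in\mathcal G$. It satisfies $\|Q\|\le1/\eta$, $|b|+|b|^{-1}\le\ell^C$ and $|\gamma(z_1,z_2)|\le1-\ell^{-C}$.
\item[(ii)] Let $t\in[0,1]$, $\hat g\in\mathcal G$, $\hat b=1/(1+\hat g)$ and $\widehat Q=[B+2\{t\hat b+(1-t)b\}S-z]^{-1}$. Then $|\hat g-g|\le\ell^C|\hat g-\theta\tr S\widehat Q|$.
\item[(iii)] For some $R=R(c_0,L)$, the functions $b$, $Q$, $\log b$ and $\log(1-\gamma)$ extend analytically outside $[-R,R]$. The function $p^{-1}\tr Q$ is the Stieltjes transform of a probability measure on $[-R,R]$.
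\end{itemize}
\end{lemma}

\begin{proof}
For any $g\in\mathcal G$, the number $b=1/(1+g)$ satisfies $|b|\le|z|/\eta$, $\Im b\le0$ and $\Im(b/z)\le0$. So $Z=B+2bS-z$ satisfies $\Im Z\preceq-\eta$ and $\Im(Z/z)\preceq0$. It follows that
\begin{equation}\label{eq:cone}
\|Z^{-1}\|\le1/\eta,\qquad\tr AZ^{-1}\in\mathcal G\quad\text{for all }A\succeq0 .
\end{equation}
The same holds for $\widehat Q^{-1}$ and for the matrices \eqref{eq:path}, with or without deletions. Brouwer's theorem on $\mathcal G\cap\{|g|\le2c_0L/\eta\}$ gives a solution of \eqref{eq:Q}, with the stated bounds on $Q$ and $b$.

Put $\rho=2\theta|b|^2\tr SQSQ^*$. Taking imaginary parts in \eqref{eq:Q} gives
\[
(1-\rho)\Im g=\eta\theta\tr SQQ^* .
\]
We have $\Im g\le\theta\tr S/\eta$ and $\tr SQQ^*\ge\ell^{-C}\tr S$. Hence $\rho\le1-\ell^{-C}$; this is trivial if $S=0$. The bound on $\gamma$ follows from $|\gamma(z_1,z_2)|^2\le\rho(z_1)\rho(z_2)$.

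For (ii), let $d=\hat g-\theta\tr S\widehat Q$ and $\hat\rho=2t\theta|\hat b|^2\tr S\widehat QS\widehat Q^*$. The resolvent identity gives
\[
(\hat g-g)\big(1-2t\theta b\hat b\tr S\widehat QSQ\big)=d .
\]
If $\hat\rho\le1$, the second factor has modulus at least $1-\sqrt\rho$ by Cauchy--Schwarz, and (ii) follows. Suppose $\hat\rho>1$. Taking imaginary parts gives
\[
\Im\hat g\ge\eta\theta\tr S\widehat Q\widehat Q^*+\hat\rho\,\Im\hat g-|d|,
\]
so $\theta\tr S\widehat Q\widehat Q^*\le|d|/\eta$. Then $1<\hat\rho\le2L|\hat b|^2|d|/\eta$, so $|d|\ge\ell^{-C}$. In this case (ii) follows from $|\hat g-g|\le|d|+4c_0L/\eta$.

Part (ii) implies uniqueness, and uniqueness with compactness implies continuity in $z$. Analyticity follows from the implicit function theorem, since $\gamma(z,z)\ne1$. For $|z|\ge R$ with $R$ large, the fixed point map is a contraction of the disc $|g|\le1/2$. Its fixed point is analytic in $z$, is real for real $z$, and has $\rho<1$. Iterating from $0$ shows that it lies in $\mathcal G$ when $z\in\C^+$. Note also that $b\notin(-\infty,0]$. This gives the analytic extensions. Finally, $\Im Q\succ0$ on $\C^+$ and $-zQ\to I$ as $z\to\infty$, which proves the last assertion.
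\end{proof}

\begin{lemma}\label{lem:res}
Let $0\le k\le n$. Let $F(z)$ be the inverse of the matrix $Z_k$ in \eqref{eq:path}, after deleting at most three of the terms $\theta\ba_i\ba_i^\T$. Write $F,Q$ for the values at $z_1$ and $\check F,\check Q$ for those at $z_2$.
\begin{itemize}
\item[(i)] For deterministic $A$, $\ \tr A(F-Q)=O_*(n^{-1/2}\|A\|_F)$.
\item[(ii)] For a deterministic bilinear form $\cT$ on $p\times p$ matrices, $\cT(F,\check F)=\cT(Q,\check Q)+O_*(\|\cT\|_F)$. Here $\|\cT\|_F$ is the Euclidean norm of its array of coefficients.
\item[(iii)] $\displaystyle\tr SFS\check F=\frac{\tr SQS\check Q}{1-k\gamma(z_1,z_2)/n}+O_*(\sqrt n)$.
\end{itemize}
\end{lemma}

\begin{proof}
The case $k=0$ is trivial. In this proof $G=Z_k^{-1}$, and we use \eqref{eq:SM} for this matrix. The arguments for (i) and (iii) follow the method of \cite{BS}.

(i) By \eqref{eq:cone}, $\tilde\beta_i=(1+\theta\tr SG_i)^{-1}=O(1)$. By (A2), $\beta_i=\tilde\beta_i+O_*(n^{-1/2})$ and
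\[
\tr A(G_i-G)=\theta\beta_i\ba_i^\T G_iAG_i\ba_i=\theta\tilde\beta_i\tr SG_iAG_i+O_*(n^{-1}\|A\|_F).
\]
The main term is $O(n^{-1/2}\|A\|_F)$, so deletions do not matter. It also does not depend on $\bx_i$. Hence $(\E_i-\E_{i-1})\tr AG=O_*(n^{-1}\|A\|_F)$, and Burkholder's inequality gives $\tr A(G-\E G)=O_*(n^{-1/2}\|A\|_F)$.

Take $t=k/n$ and $\hat g=\theta\,\E\tr SG_1$ in Lemma \ref{lem:det}(ii). The variable $r=\theta\ba_1^\T G_1\ba_1-\hat g$ is centered and $O_*(n^{-1/2})$. So $\beta_1-\hat b=-\hat b^2r+\hat b^2\beta_1r^2$ is $O_*(n^{-1/2})$ and has mean $O(n^{-1})$. The identity $\widehat Q-G=\theta\sum_{i\le k}G(\ba_i\ba_i^\T-\hat bS)\widehat Q$ gives
\[
\E\tr A(\widehat Q-G)=2t\,\E(\beta_1-\hat b)\,\ba_1^\T\widehat QAG_1\ba_1+2t\hat b\,\E\tr S\widehat QA(G_1-G).
\]
The quadratic form has mean $O(\sqrt n\|A\|_F)$ and fluctuation $O_*(\|A\|_F)$. So the right side is $O(n^{-1/2}\|A\|_F)$. Taking $A=S$ gives $\hat g-\theta\tr S\widehat Q=O(n^{-1})$. Lemma \ref{lem:det}(ii) then yields $\|\widehat Q-Q\|=O(n^{-1})$, which proves (i).

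(ii) Since $\|Q\|_F=O(\sqrt n)$, part (i) bounds the two terms that are linear in $F-Q$ or $\check F-\check Q$. For the remaining term, use the singular value decomposition
\[
\cT(A,A')=\sum_{j\le p^2}s_j\tr(U_jA)\tr(V_jA'),\qquad\|U_j\|_F=\|V_j\|_F=1 .
\]
By (i), $\cT(F-Q,\check F-\check Q)=O_*(n^{-1}\sum_js_j)$, and $\sum_js_j\le p\|\cT\|_F$.

(iii) A deletion changes the trace by $O(1)$. Put $X=\tr SGS\check G$ and $X_0=\tr SQS\check Q$. The resolvent identity gives
\[
X_0-X=\theta\sum_{i\le k}\big\{\ba_i^\T GS\check GSQ\ba_i-b\tr SGS\check GSQ\big\}.
\]
By \eqref{eq:SM}, the quadratic form equals
\[
\beta_i\ba_i^\T G_iS\check G_iSQ\ba_i-\theta\beta_i\check\beta_i(\ba_i^\T G_iS\check G_i\ba_i)(\ba_i^\T\check G_iSQ\ba_i).
\]
By (A2) and (i), each term in braces is therefore $-\theta b\check bXX_0+O_*(\sqrt n)$. Since $\gamma=n\theta^2b\check bX_0$, we get $(1-k\gamma/n)X=X_0+O_*(\sqrt n)$. Lemma \ref{lem:det}(i) allows us to divide.
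\end{proof}

\begin{lemma}\label{lem:norm}
We have $\|W\|=O_*(1)$, $\ \|\avg_j\be_{1j}\be_{1j}^\T\|=O_*(1)$ and $\|\Delta\|=O_*(n^{-1/2})$.
\end{lemma}

\begin{proof}
We use three standard facts, for fixed $q\ge2$.
\begin{itemize}
\item If $v_1,\dots,v_n$ are independent vectors with $|v_j|^2\le Cn$ and $\|\E v_jv_j^\T\|\le L$, then $\|n^{-1}\sum_jv_jv_j^\T\|$ has $L^q$ norm at most $C_q\log n$. This follows from the matrix Chernoff inequality \cite{Tropp}.
\item For independent centered $p\times p$ matrices $Y_j$,
\[
\Big\|\,\big\|\textstyle\sum_jY_j\big\|\,\Big\|_q^2\le C_q\log(2p)\sum_j\big\|\,\|Y_j\|\,\big\|_q^2 .
\]
This follows from symmetrization and the bound for matrix Rademacher series \cite{Tropp}.
\item For a Banach space valued kernel $\phi$, the $L^q$ norm of $\sum_{i\ne j}\phi(\bx_i,\bx_j)$ is at most a constant times that of $\sum_{i\ne j}\phi(\bx_i,\bx_j')$, where $(\bx_j')$ is an independent copy of the sample \cite{dlP}.
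\end{itemize}
The first fact and (A1) give the first two bounds; for the second, condition on $\bx_1$.

The matrix $\Delta$ is a linear combination of the U-statistics with kernels $\phi(y,y')=a(y)e(y,y')^\T$ and $\phi(y,y')=e(y,y')e(y,y')^\T-B$, and of their transposes. For either kernel put $Y_j=(n-1)^{-1}\sum_{i\ne j}\phi(\bx_i,\bx_j')$. The first fact, conditionally on $\bx_j'$, and Cauchy--Schwarz give $\|Y_j\|=O_*(1)$. Given $(\bx_i)$, the $Y_j$ are independent. By the second fact, their average is within $O_*(n^{-1/2})$ of its conditional mean. That mean is $0$ for the first kernel. For the second it is $n^{-1}\sum_iD(\bx_i)$, which has norm $O_*(n^{-1/2})$ by the second fact again. The third fact completes the proof.
\end{proof}

\begin{lemma}\label{lem:avg}
Let $V_j$, $j\in J$, be functions of the sample with $\E^jV_j=0$ and $\|V_j\|_2\le\phi$. Suppose that for distinct $j,k\in J$, the variable $V_j$ is within $\psi$ in $L^2$ of a variable that does not depend on $\bx_k$. Then
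\[
\Big\||J|^{-1}\sum_{j\in J}V_j\Big\|_2\le\phi|J|^{-1/2}+\psi .
\]
\end{lemma}

\begin{proof}
The operators $1-\E^j$ are commuting orthogonal projections. So for $j\ne k$,
\[
|\E V_j\overline{V_k}|=\big|\E\{(1-\E^k)V_j\}\overline{\{(1-\E^j)V_k\}}\big|\le\psi^2 .
\]
Expanding the square gives the result.
\end{proof}

\appendix
\section{Remaining proofs}

\subsection{Proof of Proposition \ref{prop}}

It suffices to treat real $A$ and $q=2,4,8,\dots$. In case (a) we may take $\bx\sim N(0,\Sigma)$, so that $a_k=2\Phi(x_k)-1$. Call a random vector $u$ \emph{coordinatewise} if each $u_k$ is a centered function of $x_k$ bounded by $3$. Both $\ba$ and $\be_y$ are coordinatewise.

\emph{A moment inequality.} We use the standard iteration of the Poincar\'e inequality; compare \cite{AS,AW}. In case (a) put $\Gamma(F)=|\nabla F|^2$. In case (b) put
\[
\Gamma(F)=\sum_l\E\big[\{F(U)-F(U^l)\}^2\mid U\big],
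\]
where $U^l$ is obtained by resampling $U_l$ from its conditional law. In both cases $\var F\le L_0\E\Gamma(F)$. In case (b), exchangeability of $(U,U^l)$ also lets us write the right side of \eqref{eq:ES} as $L_0\sum_l\E\{F(U)-F(U^l)\}_+^2$.

Let $\E F=0$ and apply the variance inequality to $|F|^{q/2}$. By the chain rule in case (a), and by convexity in case (b),
\[
\E|F|^q\le(\E|F|^{q/2})^2+\tfrac14L_0q^2\,\E|F|^{q-2}\Gamma(F).
\]
H\"older's inequality gives $\|F\|_q^2\le\|F\|_{q/2}^2+\frac14L_0q^2\|\Gamma(F)\|_{q/2}$. By induction,
\begin{equation}\label{eq:mom}
\|F-\E F\|_q\le C_q\|\Gamma(F)^{1/2}\|_q .
\end{equation}

Let $\Pi$ be a polynomial of degree $d\le3$. Evaluate it at $\ba$ in case (a), and at one or two coordinatewise vectors in case (b). Then
\[
\Gamma(\Pi)\le C\sum_{j=1}^d\|\nabla^j\Pi\|_F^2 .
\]
In case (a) this is the chain rule. In case (b) it follows from Taylor's formula, since each resampling changes boundedly many arguments by bounded amounts, and each argument is affected by boundedly many resamplings. Induction on $d$, using \eqref{eq:mom} and Minkowski's inequality, gives
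\begin{equation}\label{eq:poly}
\|\Pi-\E\Pi\|_q\le C_q\|\nabla^d\Pi\|_F\qquad\text{if }\E\nabla^j\Pi=0\text{ for }1\le j<d .
\end{equation}

\emph{The conditions on $\ba$.} Linear and quadratic forms in \eqref{eq:poly} give the first parts of (A1) and (A2). For (A4), fix $r$ and take
\[
\Pi=\sum_{k,l,m}\kappa_{klmr}(a_ka_la_m-3S_{kl}a_m).
\]
Its first two derivatives have mean zero, and $\cov(\Pi,a_r)=\sum_{k,l,m}\kappa_{klmr}^2$. By \eqref{eq:poly}, this sum is at most a constant times its square root. So it is bounded, and $\|\kappa\|_F^2\le Cp$.

\emph{The remaining conditions in case (b).} Apply \eqref{eq:poly} to the pair $(\ba,\be_y)$. This gives (A1), and (A3) with the bound $C_q\|A\|_F\le C_q\sqrt p\,\|A\|$. Let $\bx'$ be an independent copy of $\bx$, and let $\E'$ denote integration over it. Then $\tr AP(\bx)=\E'\,e(\bx',\bx)^\T Aa(\bx')$, and $\tr AD(\bx)$ is the centered version of $\E'\,e(\bx',\bx)^\T Ae(\bx',\bx)$. For fixed $\bx'$, these are a linear and a quadratic form in a coordinatewise vector. So \eqref{eq:poly} and Minkowski's inequality give the rest of (A2).

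\emph{The remaining conditions in case (a).} Let $u,v$ be coordinatewise, and let $u_{kr},v_{kr}$ be their coefficients in the orthonormal Hermite basis. The off-diagonal part of $\E uv^\T$ is
\[
\sum_{r\ge1}\diag(u_{\cdot r})\,(\Sigma-I)^{\circ r}\diag(v_{\cdot r}),
\]
where $\circ$ is the entrywise product. Entrywise multiplication by a correlation matrix does not increase the spectral norm, so $\|(\Sigma-I)^{\circ r}\|\le\|\Sigma-I\|$. By Cauchy--Schwarz and Parseval's identity,
\begin{equation}\label{eq:Herm}
\|\E uv^\T-\diag(\E u_kv_k)\|\le9\|\Sigma-I\| .
\end{equation}
This proves (A1).

Next, for almost every $y_l$,
\[
\partial_{y_l}\E\,u_k(\be_y)_l=-2\Phi'(y_l)\,\E(u_k\mid x_l=y_l),
\]
and the expectation on the left is absolutely continuous in $y_l$. The total variation distance between $N(\rho t,1-\rho^2)$ and $N(0,1)$ is at most $C|\rho|(1+|t|)$. This is trivial for $|\rho|\ge1/2$, and follows from Pinsker's inequality otherwise. So the derivative is bounded by $C|\Sigma_{kl}|$. Thus $P_{kl}$ and $D_{kl}$, which depend only on $(y_k,y_l)$, are $C|\Sigma_{kl}|$-Lipschitz in each of these variables. Since
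\[
\sum_l(|A_{kl}|+|A_{lk}|)\,|\Sigma_{kl}|\le2\|A\|\,\|\Sigma\|,
\]
the functions $\tr AP(y)$ and $\tr AD(y)$ are $C\sqrt p\,\|A\|$-Lipschitz on $\R^p$. Now \eqref{eq:mom} gives (A2).

For (A3), put $\delta=p^{-1/3}$. In the definition of $\be_y$, replace $\sign t$ by $\max\{-1,\min(1,t/\delta)\}$, and call the result $\tilde\be_y$. Then
\[
|\be_y-\tilde\be_y|\le\Xi:=\Big\{\sum_k\big(2-|x_k-y_k|/\delta\big)_+^2\Big\}^{1/2}.
\]
The function $\Xi$ is $\delta^{-1}$-Lipschitz and $\E\Xi^2\le Cp\delta$. So $\|\Xi\|_q\le C_qp^{1/3}$ by \eqref{eq:mom}. The replacement therefore changes each form in (A3) by at most $C_qp^{5/6}\|A\|$ in $L^q$. The new forms are Lipschitz with constant $C\sqrt p\,\|A\|/\delta=Cp^{5/6}\|A\|$. By \eqref{eq:mom}, (A3) holds with $\eps=1/6$. \qed

\subsection{Proof of Corollary \ref{cor}}

For any population with continuous marginals, $a_k$ is uniform on $[-1,1]$. Direct integration gives $S_{kk}=B_{kk}=\frac13$, $P_{kk}(\bx)=\frac16-\frac12a_k^2$ and $D_{kk}(\bx)=0$. Hence
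\begin{equation}\label{eq:diag}
H_{kk}=b\big(\tfrac13-a_k^2\big).
\end{equation}
Under independence all off-diagonal entries vanish, and $Q=mI$ for a scalar $m$. By \eqref{eq:diag}, $\xi$ is deterministic, and the term in braces in the second line of \eqref{eq:M} is $m^2\sum_k\var(ba_k^2+H_{kk})=0$.

With $p/n$ in place of $c$, equation \eqref{eq:Q} gives $w=-\frac23\sqrt c\,bm$, $b=b_0$, $h=(1-b)/(2b)$ and $\gamma=w(z_1)w(z_2)$. So $\cM_n\to\cM$ and
\[
\cV_n(z_1,z_2)\to2\sum_{k\ge2}\frac{w(z_1)^kw(z_2)^k}{k}.
\]
At $x=\frac13+\frac23|1+\sqrt c\,e^{it}|^2$ with $0<t<\pi$, we have $w(x\pm i0)=e^{\mp it}$. Hence $\langle w^k,f\rangle=-k\hat f_k/2$. Dominated convergence in \eqref{eq:HS} and Theorem \ref{thm:main} prove the corollary for $f\in C^\infty(\R)$.

The functions $\cM$ and $w$ are analytic outside the convex hull of the support of $F_c$. If $f\ge0$ is smooth and vanishes near that interval, it follows that $\tr f(K)\to0$ in probability. So every neighborhood of the interval contains the spectrum with probability tending to one. The general case follows by a cutoff. \qed

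\medskip
For comparison, the identity $m'=m^2/(1-w^2)$ gives
\[
-\cM'(z)=\frac{cm^3}{9(1-w^2)}\Big\{\frac{4b_0^3}{1-w^2}-8b_0^3+2c(1+2b_0+4b_0^2)\Big\},
\]
which is the mean function found in \cite{LWL}.

\subsection{Proof of Theorem \ref{thm:power}}

In this proof, $O(\cdot)$ hides only powers of $\ell$. Let $m,b_0,w$ be the quantities of the independent case with ratio $p/n$. The arcsine formula gives $S=\frac2\pi\arcsin(\Sigma/2)$ and $B=\frac2\pi\arcsin\Sigma-2S$ entrywise \cite{LWW}. Hence $S-I/3$ and $B-I/3$ have zero diagonal, and
\[
\|S-I/3-(\Sigma-I)/\pi\|_F+\|B-I/3\|_F\le C\|\Sigma-I\|^2\|\Sigma-I\|_F\to0 .
\]
Put $J=B-I/3+2b_0(S-I/3)$. Then
\[
\widehat Q:=(B+2b_0S-z)^{-1}=mI-m^2J+m^2J\widehat QJ .
\]
Since $\tr J=0$ and $\|J\|_F=O(1)$, we get $\tr\widehat Q=pm+O(1)$ and $\tr S\widehat Q=pm/3+O(1)$. Lemma \ref{lem:det}(ii) with $t=1$ gives $b-b_0=O(n^{-1})$. So $\tr Q-pm=O(1)$, and $\|Q-mI\|\to0$ for each fixed $z$.

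By \eqref{eq:Herm}, the off-diagonal parts of $H$ and of the matrix $(\cov(a_k^2,a_l^2))$ tend to zero in norm, uniformly in $\bx$. Together with \eqref{eq:diag} and (A2), this shows that $\|\xi-\E\xi\|_2^2=o(n)$, and that the term in braces in the second line of \eqref{eq:M} is $o(n)$. Thus $\cM_n$ and $\cV_n$ have the same limits as under independence.

It remains to compare the centerings. For large $|z|$, the function
\[
\beta\longmapsto\log\det(B+2\beta S-z)-n\log\beta+n\beta
\]
is stationary at $\beta=b$ and has second derivative $O(n)$ nearby. Its values at $b$ and $b_0$ therefore differ by $O(n^{-1})$. Its value at $b_0$ differs from the corresponding value under independence by
\[
\log\det(I+mJ)=-\tfrac12m^2\tr J^2+o(1)=-\frac{9\lambda}{2\pi^2c}w^2+o(1).
\]
By \eqref{eq:stat}, $\tr Q-pm\to\frac{9\lambda}{2\pi^2c}\partial_zw^2$ for large $|z|$, where $w$ is now taken at the limiting ratio $c$. Vitali's theorem extends this to all nonreal $z$. Dominated convergence in \eqref{eq:HS} gives
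\[
p\int f\,d(\nu_n-F_{p/n})\to-\frac{9\lambda}{2\pi^2c}\langle w^2,f\rangle=\frac{9\lambda}{2\pi^2c}\hat f_2 .
\]
Theorem \ref{thm:main} now proves the limit law for $f\in C^\infty(\R)$, and the cutoff argument of Corollary \ref{cor} gives the general case. The statement on power follows from $\sigma^2(f)=\hat f_2^2+\frac12\sum_{k\ge3}k\hat f_k^2$. \qed

\end{document}
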